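# An Inverse-Square Kerr-Cat Qubit: Exact Phase-Flip Protection with a Few Photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cat qubit stores information in two separated regions of an oscillator's phase space. Transitions between the regions, called phase flips here, become rare as the photon number grows, while bit flips become more frequent. Detuning, squeezing and engineered dissipation improve this trade-off but leave a nonzero phase-flip rate. Here we prove that a Hamiltonian alone can make this rate exactly zero at finite photon number. We replace the constant α² in the Kerr-cat Hamiltonian by λ/x², where x is a field quadrature. The sign of x is then conserved under photon loss, thermal gain, drives and detunings. For the Kerr coefficient, loss rate and fitted temperature of the first Kerr-cat experiment, the time-averaged photon number stays below 3.5. Smooth barriers give arbitrarily long phase-flip times with asymptotically unchanged bit flips, and a second Hamiltonian extends exact protection to white dephasing. The results are theoretical and require a non-polynomial nonlinearity.

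---

Error correction becomes cheaper when one type of physical error is much rarer than the other. Cat qubits obtain such a bias from two coherent states $|\pm\alpha\rangle$ [1]. Grimm *et al.* [2] stabilized these states with the Hamiltonian $-K(a^{\dagger2}-\alpha^2)(a^2-\alpha^2)$ [3]. With 2.6 photons they obtained a phase-flip time of 105 μs, fast gates and single-shot readout. We follow their convention, in which the two wells lie along the X-axis. Much of the later literature exchanges the names "phase flip" and "bit flip".

This protection is limited by excitation to levels that connect the wells [4]. Detuning removes the splitting of finitely many such levels [5]. Engineered dissipation empties them [6] and has raised the Kerr-cat lifetime to 3.6 ms [7]. Deformed cats reduce the overlap between the wells [8], with 22 s measured at 4.1 photons under dissipative stabilization [9]. Stabilized Fock qubits suppress flips to a finite order in the noise [10]. In all these works, photon loss leaves a nonzero phase-flip rate. We show that this rate can vanish without any engineered dissipation.

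We use the noise model of Ref. [2], with $\hbar=1$ and $n=a^\dagger a$:

$$\dot\rho=-i[H+V(t),\rho]+\kappa(1+n_{\rm th})\mathcal D[a]\rho+\kappa n_{\rm th}\mathcal D[a^\dagger]\rho+\kappa_\phi\mathcal D[n]\rho. \tag{1}$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$, and $V$ describes drives and frequency fluctuations. The stabilizing Hamiltonian is

$$H=-K\Big(a^{\dagger2}-\frac{\lambda}{x^2}\Big)\Big(a^2-\frac{\lambda}{x^2}\Big),\qquad x=\frac{a+a^\dagger}{\sqrt2}. \tag{2}$$

Write $\nu=\sqrt{2\lambda+1/4}$ and $\sigma=1+2n_{\rm th}$. We assume $K,\kappa>0$ and $\nu>3$.

Every level $E_k=-4Kk(k+\nu)$ is doubly degenerate. The qubit is encoded in the $k=0$ doublet, whose two states are $|x|^{\nu+1/2}e^{-x^2/2}$ restricted to either half-line. As in Ref. [5], the logical operators are the quadrature sign $X=\operatorname{sgn}x$ and the parity $Z=e^{i\pi n}$. For $\lambda=6$ the encoded states contain $16/7$ photons and the gap is $18K$.

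The spectrum follows from that of the singular oscillator $h=n+\tfrac12+\lambda/x^2$, whose barrier is known to be impenetrable in a closed system [11]. The encoded states are also dark states of the dissipator of Ref. [9] at unit deformation. Our contribution concerns the dynamics under loss and gain.

The difficulty is that loss makes $x$ diffuse. This heats the oscillator at a rate proportional to $x^{-4}$, which $h$ does not bound, so the state could reach the origin through infinitely many jumps in a finite time. The formal commutation of $X$ with $a$ does not settle the question, since it also holds for $H=0$, where $X$ decays. We show that the Kerr spectrum averages the heating to a rate linear in $h$.

**Result 1 (exact protection).** *Let $\kappa_\phi=0$.*

*(a) Let $V(t)$ be any Hermitian polynomial of degree at most two in $a,a^\dagger$, with piecewise continuously differentiable coefficients. For every initial state, Eq. (1) preserves the trace and conserves $\langle X\rangle$ exactly.*

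*(b) Let $V=0$ and start in an encoded state. The qubit undergoes a pure bit-flip channel, with flip probability at most $\kappa\int_0^t(\sigma\langle n\rangle+n_{\rm th})\,dt'$. Define*

$$b=\frac{3\sigma\lambda}{2\nu(\nu^2-1)},\qquad c=\frac\sigma2+\frac{2\lambda}{\nu},\qquad \beta=\frac{5\sigma\kappa}{4K},\qquad \gamma=1-b-2\sigma\beta .$$

*If $\gamma>0$, then $\langle h\rangle\le\bar h:=\max(\nu+1,c/\gamma)+2\beta$ at all times, and*

$$\frac1T\int_0^T\langle n\rangle\,dt\le \bar h-\frac12-\frac\lambda\nu+\frac{\pi}{4K}\Big(\sigma\kappa\bar h+\frac1T\Big). \tag{3}$$

For comparison, take $K/2\pi=6.7$ MHz, $1/\kappa=15.5$ μs and $n_{\rm th}=0.12$. These are the parameters of the dephasing-free fit in Ref. [2], which gives the ordinary Kerr cat a phase-flip time of about 130 μs. With $\lambda=6$ we have $\gamma\approx0.711$ and $\bar h\approx5.70$, and Eq. (3) gives fewer than 3.5 photons for every $T\ge1/\kappa$. The phase-flip time is infinite. The mean rate of parity jumps is below $4.5\kappa$, compared with $3.3\kappa$ for a cat of 2.6 photons.

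A physical barrier has finite height. Let $w$ be a smooth, real, even function equal to $x^{-2}$ for $|x|\ge1$. For $0<\delta\le1$, define $H_\delta$ by replacing $x^{-2}$ in Eq. (2) with $w_\delta(x)=\delta^{-2}w(x/\delta)$. Let $\rho_\delta$ and $\rho$ evolve from the same encoded state under $H_\delta$ and $H$.

**Result 2 (finite barrier).** *Let $V=0$ and $\kappa_\phi=0$.*

*(a) As $\delta\to0$, $\rho_\delta(t)\to\rho(t)$ in trace norm, uniformly on bounded time intervals.*

*(b) Fix $n_{\rm th}$ and an integer $s\ge1$. If $\nu$, and then $K/\kappa$, are large enough, there is a constant $C$ independent of $t$ and $\delta$ such that*

$$\|\rho_\delta(t)-\rho(t)\|_1\le CKt\,\delta^{s}. \tag{4}$$

Part (a) applies to the example above. The phase-flip time diverges as the barrier sharpens, while the bit-flip probability converges to that of Result 1. Under the conditions of part (b), the phase-flip time grows at least as $\delta^{-s}$.

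Result 1(a) covers classical frequency noise with piecewise smooth sample paths, but not white dephasing. A different barrier covers that case too.

**Result 3 (all three noise channels).** *Let $V=0$. For any $\kappa$, $n_{\rm th}$ and $\kappa_\phi$, there is a time-independent, parity-symmetric Hamiltonian for which Eq. (1) preserves the trace and conserves $\langle X\rangle$. If $\kappa_\phi/\kappa$ is below a positive absolute constant, the mean photon number, starting from its encoded doublet, is bounded uniformly in time.*

The operations of Ref. [2] carry over to Eq. (2). A drive $\epsilon(a+a^\dagger)$ rotates the qubit about X, and by Result 1(a) it causes no phase flips at any speed. For $\lambda=6$ and the above $K$, a square $X(\pi/2)$ pulse of 24 ns has a coherent infidelity below $1.5\times10^{-3}$. Free Kerr evolution still implements $Z(\pi/2)$, with the protection suspended during the gate. The conditional-rotation CNOT of Ref. [12], in its ideal form, produces no phase flips at any speed.

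We model quadrature readout as additional photon loss monitored by homodyne detection. In the simulation of Ref. [2], readout-induced loss limited the repeatability to 0.93 even for an otherwise perfect resonator. Here it leaves $X$ unchanged, and for $\gamma>0$ the assignment error tends to zero with the integration time.

These results show that photon loss imposes no limit on the noise bias at a given photon number. The resource used instead is a sharp barrier, together with rare excursions to high photon number. Such excursions are unavoidable for exact protection, because states with photon-number tails below $e^{-c\sqrt n}$ cannot stay orthogonal under all sequences of losses (Sec. VII).

We do not propose a circuit for Eq. (2), and we claim no measured lifetime. In a device, the rotating-wave and Markov approximations will limit the useful sharpness of the barrier. The constants in Results 2(b) and 3 are not optimized. How closely a driven Josephson circuit can approach $H_\delta$ remains open.

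---

# Supplementary Information

## I. Encoding and energy spectrum

This section collects the properties of the closed system. Let $y=|x|$. Splitting a wavefunction into its two halves identifies $L^2(\mathbb R)$ with $\mathbb C^2\otimes L^2(\mathbb R_+)$. The operators $X$ and $Z$ act on the first factor, which is the qubit. On functions vanishing at the origin,

$$a=X\otimes\frac{y+\partial_y}{\sqrt2},\qquad a^\dagger=X\otimes\frac{y-\partial_y}{\sqrt2}. \tag{S1}$$

Put $P=p^2/2+\lambda/x^2$, $Q=x^2/2$ and $D=(xp+px)/2$. Then $h=P+Q$ and $a^2-\lambda/x^2=Q-P+iD$. The relations $[D,P]=2iP$, $[D,Q]=-2iQ$ and $2\{P,Q\}=D^2-\tfrac34+2\lambda$ give

$$H=-K\big[(h-1)^2-\nu^2\big].$$

This formula defines $H$ as a self-adjoint operator. On each half-line, $h$ has eigenvalues $e_k=2k+\nu+1$ and eigenfunctions [11]

$$\varphi_k=\sqrt{2/N_k}\;y^{\nu+1/2}e^{-y^2/2}L_k^{\nu}(y^2),\qquad N_k=\Gamma(k+\nu+1)/k!.$$

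Hence

$$E_j-E_k=-4K(j-k)(j+k+\nu). \tag{S2}$$

We write $\mathcal H_s$ for the domain of $h^s$ and $\mathcal E$ for the finite linear combinations of eigenfunctions. Matrix elements are taken within one half-line.

Let $\mu_r=\langle\varphi_k,y^{-2r}\varphi_k\rangle$. The Hellmann–Feynman theorem gives $\mu_1=\partial e_k/\partial\lambda$. The identity $\langle[h,\{y^{1-2r},p\}]\rangle=0$ gives

$$r(\nu^2-r^2)\mu_{r+1}=(2r-1)e_k\mu_r-(r-1)\mu_{r-1}.$$

Therefore

$$\mu_1=\frac1\nu,\qquad \mu_2=\frac{e_k}{\nu(\nu^2-1)},\qquad \mu_3=\frac{3e_k^2-\nu^2+1}{2\nu(\nu^2-1)(\nu^2-4)}. \tag{S3}$$

For $\psi\in\mathcal E$, integration by parts yields

$$\|h\psi\|^2=\|(n+\tfrac12)\psi\|^2+\lambda\|x^{-1}\psi'\|^2+\lambda\|\psi\|^2+\lambda(\lambda-3)\|x^{-2}\psi\|^2 .$$

All terms are nonnegative, since $\nu>3$ implies $\lambda>3$. It follows that every polynomial of degree at most two in $a,a^\dagger$ is bounded relative to $h$, and that $a$ and $a^\dagger$ map $\mathcal H_1$ boundedly into $\mathcal H_{1/2}$. These differential operators commute with $X$ on $\mathcal E$, and hence on $\mathcal H_1$.

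## II. Quantum-jump expansion

Here we define the solution of Eq. (1) and give a criterion that excludes infinitely many jumps. It is a Lyapunov criterion in the spirit of Ref. [13], and we prove the form that we need.

Let $L$ run over the jump operators, with their rates absorbed. Set $\Phi=\sum_LL^\dagger L$ and $G=-i(H+V)-\Phi/2$. In each model below, $V$ and $\Phi$ are $H$-bounded with relative bound zero. Thus $G(t)$ generates a contractive propagator $U(t,t')$ that preserves the domain of $H$ [14]. If $V$ is only piecewise smooth, we treat one piece at a time.

The standard, or minimal, solution of Eq. (1) is [15]

$$\rho=\sum_{r\ge0}\rho_r,\qquad \rho_0(t)=U(t,0)\rho(0)U(t,0)^\dagger,\qquad \rho_{r+1}(t)=\int_0^tU(t,t')J_r(t')U(t,t')^\dagger dt', \tag{S4}$$

where $J_r=\sum_LL\rho_rL^\dagger$. For an observable $W$, define the quadratic form

$$\langle\psi,\mathcal L^\dagger[W]\psi\rangle=2\operatorname{Re}\langle W\psi,G\psi\rangle+\sum_L\langle L\psi,WL\psi\rangle .$$

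We denote its dissipative part by $\mathcal D^\dagger[W]$.

Fix an operator $\Lambda\ge1$ with discrete spectrum and eigenvectors in the domain of $n^2$. Call $(W,F)$ a *Lyapunov pair* if $W\ge0$, the forms $W,\dot W,F$ are bounded by multiples of $\Lambda$ locally uniformly in time, and

$$\dot W+\mathcal L^\dagger[W]\le F .$$

This inequality must hold on a $U$-invariant subspace of the domain of $H$ that contains the eigenvectors of $\Lambda$, and on which its terms are continuous along $U$.

**Lemma.** *Suppose some Lyapunov pair has $W\ge\Lambda/2$. Then the solution (S4) preserves the trace. Moreover, if $\langle\Lambda\rangle_0<\infty$, every Lyapunov pair satisfies*

$$\langle W\rangle_t\le\langle W\rangle_0+\int_0^t\langle F\rangle\,dt'. \tag{S5}$$

*Proof.* Let $\psi_t=U(t,t_0)\psi$. Differentiating $\langle\psi_t,W\psi_t\rangle$ gives

$$\langle\psi_t,W\psi_t\rangle+\int_{t_0}^t\sum_L\langle L\psi_{t'},WL\psi_{t'}\rangle\,dt'\le\langle\psi,W(t_0)\psi\rangle+\int_{t_0}^t\langle\psi_{t'},F\psi_{t'}\rangle\,dt'.$$

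For the pair with $W\ge\Lambda/2$, Grönwall's inequality bounds the left side by $C_t\langle\psi,\Lambda\psi\rangle$. The inequality therefore extends by continuity, for every pair, to all $\psi$ with $\langle\psi,\Lambda\psi\rangle<\infty$.

Apply it to each term of Eq. (S4) and sum over $r\le R$. The jump terms telescope:

$$\sum_{r\le R}\operatorname{tr}W\rho_r(t)+\int_0^t\operatorname{tr}WJ_R\le\langle W\rangle_0+\int_0^t\sum_{r\le R}\operatorname{tr}F\rho_r .$$

Grönwall's inequality now bounds both $\langle\Lambda\rangle_t$ and $\int_0^t\operatorname{tr}\Lambda J_R$, uniformly in $R$. Letting $R\to\infty$ proves Eq. (S5).

For $W=1$ and $F=0$ the same calculation is an equality. The missing trace is thus $\lim_R\int_0^t\operatorname{tr}J_R$. Let $\Pi$ project onto $\Lambda\le N$. Then

$$\int_0^t\operatorname{tr}J_R\le\sum_L\|L^\dagger\Pi\|^2\int_0^t\operatorname{tr}\rho_R+\frac{C_t}{N}.$$

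The first term tends to zero because $\sum_R\operatorname{tr}\rho_R\le1$. Since $N$ is arbitrary, no trace is missing. This extends to all initial states by density. ∎

## III. Photon loss and gain

In this section we prove Result 1. We add a bounded correction to $h$ that cancels the rapidly oscillating part of the heating. Corrected Lyapunov functions of this kind are familiar for classical oscillators [16].

### A. Heating by the barrier

For $\kappa_\phi=0$ we have $\Phi=\kappa(\sigma n+n_{\rm th})\le\kappa\sigma h$. Also $\mathcal D^\dagger[n]=-\kappa(n-n_{\rm th})$ and $\mathcal D^\dagger[f(x)]=\kappa(-xf'/2+\sigma f''/4)$. Therefore, on $\mathcal E$,

$$\mathcal D^\dagger[h]=\kappa\Big(-h+\frac\sigma2+\frac{2\lambda}{x^2}+\frac{3\sigma\lambda}{2x^4}\Big). \tag{S6}$$

By Eq. (S3), the diagonal part of this form is exactly $\kappa[c-(1-b)h]$.

### B. Cancelling the off-diagonal terms

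For a matrix $B$, set $S[B]_{jk}=iB_{jk}/(E_j-E_k)$ for $j\ne k$, with zero diagonal. Then $B+i[H,S[B]]$ is the diagonal part of $B$.

Suppose $B_{jk}=\langle\xi_j,\zeta_k\rangle$ for some vectors $\xi_j,\zeta_k$. Hilbert's inequality states that $|\sum_{j\ne k}\bar u_jz_k/(j-k)|\le\pi\|u\|\|z\|$ [17]. Summing over components extends it to vector-valued sequences. The remaining factor in Eq. (S2) is also an inner product:

$$\frac1{j+k+\nu}=\int_0^\infty e^{-(e_j-1)\tau/2}\,e^{-(e_k-1)\tau/2}\,d\tau. \tag{S7}$$

Applying Hilbert's inequality to the tensor products gives

$$|\langle u,S[B]z\rangle|\le\frac{\pi}{4K}\Big(\sum_j\frac{|u_j|^2\|\xi_j\|^2}{e_j-1}\Big)^{1/2}\Big(\sum_k\frac{|z_k|^2\|\zeta_k\|^2}{e_k-1}\Big)^{1/2}. \tag{S8}$$

Define $\|S\|_h=\|h^{1/2}Sh^{-1/2}\|$. For Hermitian $S$, interpolation gives $\|S\|\le\|S\|_h$.

Take $\xi_j=y^{-1}\varphi_j$, and take $\zeta_k=y^{-1}\varphi_k$ or $y^{-3}\varphi_k$. Equations (S3) and (S8), with $e_k\ge\nu+1$, yield

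$$\|S[x^{-2}]\|_h\le\frac{\pi}{4K\nu^2},\qquad \|S[x^{-4}]\|_h\le\frac{\pi}{4K\nu^2}\sqrt{\frac{3(\nu+1)}{2(\nu-1)(\nu^2-4)}}. \tag{S9}$$

The square root is less than $\sqrt{3/5}$, and $\lambda<\nu^2/2$. Hence $S_\kappa=S[\mathcal D^\dagger[h]]$ satisfies

$$\|S_\kappa\|_h\le\frac{\pi\kappa}{8K}\Big(2+\tfrac32\sqrt{\tfrac35}\,\sigma\Big)\le\beta .$$

To include the drive, suppose $\|Vh^{-1}\|\le v$ and $\|\dot Vh^{-1}\|\le v'$ on the time interval considered. Define

$$S_V=-\frac1{2K}\int_0^\infty e^{-(h-1)\tau/2}\,V\,e^{-(h-1)\tau/2}\,d\tau .$$

Equations (S2) and (S7) give $i[H,S_V]=-i[V,h]$. By the Cauchy–Schwarz inequality,

$$|\langle u,S_Vz\rangle|\le\frac{v}{2K}\|(h-1)^{-1/2}u\|\,\|h(h-1)^{-1/2}z\|.$$

Thus $\|S_V\|_h\le v/K$, and likewise $\|\dot S_V\|\le v'/K$.

The corrections themselves evolve under the noise and the drive. We have $\Phi\le\kappa\sigma h$, and interpolation gives $\pm V\le vh$. For any Hermitian $S$, it follows that

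$$\pm\mathcal D^\dagger[S]\le2\kappa\sigma\|S\|_h\,h,\qquad \pm i[V,S]\le2v\|S\|_h\,h. \tag{S10}$$

Set $\beta_v=\beta+v/K$ and $W=h+S_\kappa+S_V+\beta_v$, so that $h\le W\le h+2\beta_v$. Collecting terms,

$$\dot W+\mathcal L^\dagger[W]\le\kappa c+\frac{v'}K-\big[\kappa(1-b)-2(\kappa\sigma+v)\beta_v\big]h. \tag{S11}$$

By Sec. I, every term is continuous in the norm of $\mathcal H_2$. The inequality therefore extends from $\mathcal E$ to this $U$-invariant domain.

### C. Phase flips, bit flips and photon number

The Lemma applies with $\Lambda=h$, whatever the sign of the bracket in Eq. (S11). The series (S4) therefore has unit trace. The propagator $U$ and every jump commute with $X$, so neither half-line feeds the other. Each half-line keeps its trace, which proves Result 1(a).

For $V=0$, the propagator acts trivially on the qubit, and by Eq. (S1) the term $\rho_r$ applies $X^r$ to it. The logical channel is thus a bit flip with probability

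$$\sum_{r\ \rm odd}\operatorname{tr}\rho_r\le\sum_rr\operatorname{tr}\rho_r=\int_0^t\langle\Phi\rangle\,dt'.$$

If $\gamma>0$, Eq. (S11) gives $\mathcal L^\dagger[W]\le\kappa(c+2\gamma\beta-\gamma W)$. Applying Eq. (S5) to $e^{\gamma\kappa t}W$ yields $\langle h\rangle_t\le\bar h$. The same argument bounds the energy for a continuously differentiable $V$ whenever the bracket in Eq. (S11) is positive.

Finally, let $\beta_2=\pi/(4K\nu^2)$ and $W_2=\beta_2-S[x^{-2}]$, so that $0\le W_2\le2\beta_2$. Equations (S9) and (S10) give

$$\mathcal L^\dagger[W_2]\le x^{-2}-\frac1\nu+2\kappa\sigma\beta_2h.$$

Equation (S5) then implies

$$\frac1T\int_0^T\langle x^{-2}\rangle\,dt\ge\frac1\nu-2\beta_2\Big(\kappa\sigma\bar h+\frac1T\Big).$$

Since $n=h-\tfrac12-\lambda x^{-2}$ and $2\lambda\beta_2<\pi/4K$, this proves Eq. (3). ∎

## IV. Finite barrier

In this section we prove Result 2.

### A. Convergence

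The operator $H_\delta$ equals $-Ka^{\dagger2}a^2$ plus an $n$-bounded term, so it is self-adjoint on the domain of $n^2$. It differs from $H$ only for $|x|\le\delta$. There the $j$th derivative of $w_\delta$ is at most $C|x|^{-2-j}$, uniformly in $\delta$. Consequently

$$|(H_\delta-H)\psi|\le CK\,\mathbf 1_{|x|\le\delta}\sum_{j=0}^2|x|^{j-4}|\psi^{(j)}|. \tag{S12}$$

Because $\nu>3$, every $\psi\in\mathcal E$ lies in the domain of $n^2$, and Eq. (S12) gives $\|(H_\delta-H)\psi\|=O(\delta^{\nu-3})$.

We use two standard facts. First, the operators $|u\rangle\langle z|$ with $u,z$ in the domain of $G$ lie in the domain of the minimal generator, which acts on them by Eq. (1). They span a core if the trace is preserved [15]. Second, contraction semigroups converge strongly, uniformly on bounded time intervals, if their generators converge on a core of the limiting generator [18].

The space $\mathcal E$ is a core for $G$, and the jumps are $G$-bounded. We may therefore restrict to $u,z\in\mathcal E$, where the generators converge by the estimate above. This proves Result 2(a).

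### B. Higher moments

Fix $\sigma$ and an integer $m\ge2$. We show that $\sup_t\langle h^m\rangle<\infty$ if $\nu$, and then $K/\kappa$, are large enough.

Say that $B$ has *order $r$* if $h^lBh^{-l-r}$ is bounded for $l$ in any prescribed bounded interval, once $\nu$ is large enough. Orders add under multiplication, and we use only finitely many products.

For $1\le r<\nu+1$, expand $L_k^\nu=\sum_{i\le k}d_{k-i}L_i^{\nu-r}$, where $d_i=\Gamma(i+r)/(\Gamma(r)\,i!)$ is nondecreasing. For $j\le k$, Laguerre orthogonality gives

$$0\le(y^{-2r})_{jk}=\sum_{i\le j}\frac{d_{j-i}\,d_{k-i}\,\Gamma(i+\nu-r+1)}{i!\sqrt{N_jN_k}}\le d_k\frac{\Gamma(\nu-r+1)}{\Gamma(\nu+1)}\sqrt{\frac{N_j}{N_k}}. \tag{S13}$$

The last step uses $d_{k-i}\le d_k$ and the Vandermonde convolution.

The right side is at most $Ce_k^{r-1}(e_j/e_k)^{\nu/2}$. For $\nu/2\ge|l|+r$, the entries of $h^ly^{-2r}h^{-l-r}$ are therefore at most $C/(j+k+1)$, which is a bounded matrix [17]. Hence $y^{-2r}$ has order $r$, and $n$ has order 1.

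Both $ah^{-1/2}$ and $a^\dagger h^{-1/2}$ are bounded, and $[h,a]=-a+\sqrt2\lambda x^{-3}$. Induction on $l$, followed by interpolation, shows that $a$ and $a^\dagger$ have order $1/2$.

Put $M_L=[h,L]$. The product rule

$$\mathcal D^\dagger[AB]=\mathcal D^\dagger[A]B+A\mathcal D^\dagger[B]+\sum_L[L^\dagger,A][B,L]$$

gives

$$\mathcal D^\dagger[h^m]=\sum_{i+j=m-1}h^i\mathcal D^\dagger[h]h^j+\sum_L\sum_{i+l+j=m-2}h^iM_L^\dagger h^lM_Lh^j. \tag{S14}$$

*Diagonal terms.* Let $q_l=\limsup_k\lambda\|h^ly^{-3}\varphi_k\|/e_k^{l+1}$. Equation (S3) gives $q_0^2=O(1/\nu)$. For general $l$, use Eq. (S13) with $r=3/2$. Here $\lambda\Gamma(\nu-\frac12)/\Gamma(\nu+1)=O(\nu^{1/2})$, $d_k=O(\sqrt{k+1})$ and $N_k\sim k^\nu$. The sum over matrix elements becomes a Riemann sum in $z=j/k$, so

$$q_l^2\le C\nu\Big(\int_0^1z^{2l+\nu}dz+\int_1^\infty z^{2l+1-\nu}dz\Big)=O(1)\qquad(\nu\to\infty).$$

By the Cauchy–Schwarz inequality,

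$$\limsup_k\frac{\lambda^2\|h^{l/2}y^{-3}\varphi_k\|^2}{e_k^{l+2}}\le q_0q_l=O(\nu^{-1/2}).$$

The part of $M_L$ proportional to $L$ contributes only at lower order in $e_k$. Since $b=O(1/\nu)$,

$$\limsup_k\frac{\mathcal D^\dagger[h^m]_{kk}}{\kappa e_k^m}\le-m+O(\nu^{-1/2}).$$

Fix $\nu$ large enough that this is below $-1$. The diagonal part of Eq. (S14) is then at most $\kappa(C-h^m)$.

*Off-diagonal terms.* After inserting Eq. (S6), each nondiagonal term $B$ of Eq. (S14) has order $m+1$. By the preceding estimates, it also has the form $\langle\xi_j,\zeta_k\rangle$ with $\|\xi_j\|\le Ce_j^{f}$ and $\|\zeta_k\|\le C\kappa e_k^{m-f}$ for some $f$. For $x^{-4}$ we use the factorization $x^{-2}\cdot x^{-2}$. Equation (S8) then bounds $h^lS[B]h^{-l-m+1}$ at $l=\frac12-f$.

To reach other $l$, note that

$$[h,S[B]]_{jk}=-\frac{iB_{jk}}{2K(j+k+\nu)}\qquad(j\ne k).$$

By Eq. (S7), this commutator has order $m$, exactly as in the estimate of $S_V$. Removing the diagonal does not change the order. Commuting $h$ through $S[B]$ therefore shifts $l$ by one in either direction, and interpolation fills in the remaining values.

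Thus $S_m=S[\mathcal D^\dagger[h^m]]$ has order $m-1$, with norms $O(\kappa/K)$. It follows that $\mathcal D^\dagger[S_m]$ has order $m$, with norms $O(\kappa^2/K)$. For large $K/\kappa$, the operator $W=h^m+S_m$ satisfies

$$\tfrac12h^m\le W\le2h^m,\qquad\mathcal L^\dagger[W]\le\kappa(C-\tfrac12h^m).$$

This holds on $\mathcal H_{2m}$, which is the domain of $G^m$ because $\Phi$ has order 1. The Lemma with $\Lambda=h^m$ gives the uniform moment bound.

### C. Phase-flip time

Take $m=s+4$. On $|x|\le\delta$ we have $1\le(\delta/|x|)^s$, and each operator $y^{j-4-s}\partial^j$ has order $m/2$. Equation (S12) therefore gives

$$\|(H_\delta-H)\psi\|\le CK\delta^s\|h^{m/2}\psi\|.$$

The moment bound places $\rho(t)$ in the domains of both generators. Duhamel's formula and contractivity yield

$$\|\rho_\delta(t)-\rho(t)\|_1\le\int_0^t\|[H_\delta-H,\rho(t')]\|_1dt'\le2CK\delta^st\,\sup_{t'}\langle h^m\rangle_{t'}^{1/2}.$$

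This is Eq. (4). ∎

## V. White dephasing

In this section we prove Result 3. On each half-line, replace $h$ by

$$\tilde h=-\partial\,y^{-1}\partial+y+g\,y^{-3},\qquad g=99 .$$

The potential diverges at both ends, so the spectrum is discrete and simple. A real normalized eigenfunction $\varphi$, with eigenvalue $e$, vanishes as $y^{11}$ at the origin and decays faster than exponentially. It obeys

$$\varphi''=\varphi'/y+(y^2+gy^{-2}-ey)\varphi. \tag{S15}$$

Integration by parts gives $\operatorname{Re}\langle y\psi,\tilde h\psi\rangle\ge\|\psi'\|^2+\|y\psi\|^2$. By the Cauchy–Schwarz inequality, $2n+1\le\tilde h^2$. We will use $\Lambda=\tilde h^2$.

### A. Diagonal terms

Let $m_r=\int y^{-r}\varphi^2$. Multiplying the eigenvalue equation by $y^{-r}\varphi$ gives

$$\int y^{-r-1}\varphi'^2+m_{r-1}+\big[g-\tfrac12r(r+2)\big]m_{r+3}=e\,m_r .$$

The identity $\langle[\partial,\tilde h]\rangle=0$ reads $\int y^{-2}\varphi'^2+3g\,m_4=1$. Combined with the case $r=1$, it gives $em_1\le2$. Iteration and Hölder's inequality then give

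$$m_r\le2e^{(r-4)/3},\qquad\int y^{-r-1}\varphi'^2\le e\,m_r\qquad(1\le r\le10). \tag{S16}$$

By the product rule, the diagonal element of $\mathcal D^\dagger[\tilde h^2]$ equals

$$2e\langle\mathcal D^\dagger[\tilde h]\rangle+\sum_L\|[\tilde h,L]\varphi\|^2.$$

*Loss and gain.* Their contribution to $\mathcal D^\dagger[\tilde h]$ is

$$\kappa\Big[-\frac{\tilde h}2+\frac{2g+1}{y^3}+\frac\sigma2\Big(-\partial y^{-3}\partial+\frac{6g}{y^5}+\frac1y\Big)\Big].$$

By Eq. (S16), its expectation is $\kappa[-e/2+O(e^{1/3})]$. Using Eq. (S15), the relevant commutators are

$$[\tilde h,y]\varphi=-\frac{2\varphi'}y+\frac\varphi{y^2},\qquad[\partial,\tilde h]\varphi=-\frac{\varphi'}{y^3}+\Big(2-\frac{2g}{y^4}-\frac ey\Big)\varphi .$$

Their squared norms are $O(e^{4/3})$.

*Dephasing.* Equation (S15) gives

$$[n,\tilde h]\varphi=\Big(\frac ey+\frac{2g}{y^4}\Big)\Big(\varphi'-\frac\varphi y\Big),\qquad(2n+1)\varphi=-\frac{\varphi'}y+\Big(ey-\frac g{y^2}\Big)\varphi .$$

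The first vector has squared norm $O(e^2)$ by Eq. (S16). The dephasing contribution to $\langle\mathcal D^\dagger[\tilde h]\rangle$ is $-\kappa_\phi/2$ times the inner product of the two vectors. After integration by parts, this inner product is a linear combination of

$$e\!\int y^{-2}\varphi'^2,\qquad\int y^{-5}\varphi'^2,\qquad e^2m_1,\qquad e\,m_4,\qquad m_7 .$$

Each is $O(e)$. Altogether,

$$\langle\varphi,\mathcal D^\dagger[\tilde h^2]\varphi\rangle\le-(\kappa-C_0\kappa_\phi)e^2+C_\sigma\kappa\,e^{4/3}, \tag{S17}$$

where $C_0$ is an absolute constant.

### B. Choice of the spectrum

Let $H$ have the eigenfunctions $\varphi_k$ of $\tilde h$, with the same energies $E_k$ on both half-lines and $E_0=0$. The matrix elements $B_{jk}$ of $\mathcal D^\dagger[\tilde h^2]$ are finite and do not depend on the $E_k$. The same is true of

$$\omega_k=e_k^2+\|(n+1)^2\varphi_k\|+\sum_{A\in\{a,a^\dagger,n\}}\|\tilde hA\varphi_k\| .$$

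Choose $E_k$ recursively, decreasing fast enough that

$$\sum_{k\ge1}\frac{\omega_k^2}{E_k^2}<\infty,\qquad\sum_{j\ne k}\frac{|B_{jk}|\,\omega_j\omega_k}{|E_j-E_k|}\le1 .$$

The first condition makes $n^2$, $\tilde h^2$ and each $\tilde hL$ bounded relative to $H$, with relative bound zero. The second gives $\|S[B]\|\le1$ and makes $\mathcal D^\dagger[S[B]]$ bounded.

Put $W=\tilde h^2+S[B]+1\ge\tilde h^2$. On the domain of $H$, the form $\mathcal L^\dagger[W]$ equals the diagonal part of $B$ plus a bounded operator. By Eq. (S17) it is at most $CW$. The Lemma gives trace preservation, and conservation of $X$ follows as in Sec. III C.

If $C_0\kappa_\phi<\kappa$, then $\mathcal L^\dagger[W]\le C-C'W$ with $C'>0$. Hence $\langle\tilde h^2\rangle$, and with it $\langle n\rangle$, is bounded uniformly in time. ∎

## VI. Gates and readout

We now return to the Hamiltonian (2).

### A. Continuous X-rotation

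Under a constant drive $\epsilon(a+a^\dagger)$, the two half-lines evolve with $H\pm\sqrt2\epsilon y$. Define

$$\bar y=\langle\varphi_0,y\varphi_0\rangle=\frac{\Gamma(\nu+3/2)}{\Gamma(\nu+1)},\qquad\chi=H^{-1}(y-\bar y)\varphi_0,$$

where the inverse is taken on the excited states. Then

$$\big[H\pm\sqrt2\epsilon(y-\bar y)\big](\varphi_0\mp\sqrt2\epsilon\chi)=-2\epsilon^2(y-\bar y)\chi .$$

By Duhamel's formula, a pulse of length $T$ implements $X(\theta)$, with $\theta=2\sqrt2\epsilon\bar yT$, up to a vector of norm at most

$$2\sqrt2\epsilon\|\chi\|+2\epsilon^2T\|(y-\bar y)\chi\|.$$

For $\lambda=6$ we have $\bar y\approx2.063$, and the standard deviation of $y$ is below $0.493$. Hence $\|\chi\|\le0.493/18K$. Using $(y-\bar y)^2\le2h+\bar y^2$ also gives $\|(y-\bar y)\chi\|\le4.16\times0.493/18K$. At $\theta=\pi/2$ the error norm is therefore below $0.038/KT$. For $T=24$ ns we have $KT>1$, which gives the quoted infidelity.

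### B. Z-rotation and CNOT

Free Kerr evolution for a time $\pi/2K$ is $e^{-i\pi n/2}e^{i\pi n^2/2}$. The second factor equals $1$ on even states and $i$ on odd states, so it is $Z(\pi/2)$ up to a global phase. The first factor is absorbed by rotating the stabilized quadrature, as in Ref. [2].

For the CNOT, let $\Pi_c=(1-X_c)/2$ act on the control, and let $R=e^{-i\vartheta(t)\Pi_cn_t}$ rotate the target conditionally [12]. Apply the Hamiltonian $R(H_c+H_t)R^\dagger+\dot\vartheta\,\Pi_cn_t$.

In the frame defined by $R$, both oscillators idle, and the target's jump operators acquire factors $e^{\mp i\vartheta\Pi_c}$. These factors commute with $X_c$, $X_t$ and the Lyapunov operator $W_c+W_t$. Section III therefore applies, and both signs are conserved in this frame. At $\vartheta=\pi$, the operator $R$ exchanges the target's wells exactly when $X_c=-1$.

### C. Quadrature readout

Add loss at rate $\kappa_r$, monitored with efficiency $\eta>0$. Result 1 applies with the total loss and gain rates, and we assume that these give $\gamma>0$. The integrated homodyne record is

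$$Y=\sqrt{2\eta\kappa_r}\int_0^T\langle x\rangle_{\rm c}\,dt+\mathcal B_T,$$

where $\mathcal B$ is a Wiener process and the subscript c denotes the conditional state.

Start from $X=+1$. By Result 1, the conditional state stays on $x>0$ almost surely. Let $\xi=T^{-1}\int_0^T\langle x^{-2}\rangle_{\rm c}\,dt$, whose mean is at most $\bar h/\lambda$. Jensen's inequality gives $\int_0^T\langle x\rangle_{\rm c}\,dt\ge T\xi^{-1/2}$. For any $u>0$, Markov's inequality and the Gaussian tail bound yield

$$\Pr(Y\le0)\le\frac{\bar h}{\lambda u}+e^{-\eta\kappa_rT/u}.$$

With $u=\sqrt{\kappa_rT}$, this tends to zero as $T\to\infty$. The case $X=-1$ is symmetric.

## VII. Photon-number tails

Finally, we show that exact protection requires slowly decaying tails. The argument is the usual one for determinacy of a moment problem.

Let $\psi_\pm$ be nonzero vectors with $\|e^{c\sqrt n}\psi_\pm\|<\infty$ for some $c>0$. Suppose that they stay orthogonal under all sequences of losses, so that $\langle a^j\psi_+,a^k\psi_-\rangle=0$ for all $j,k\ge0$.

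For any quadrature $x_\theta$,

$$\|x_\theta^l\psi_-\|\le2^{l/2}\|(n+l)^{l/2}\psi_-\|\le C^{l+1}\,l!.$$

The function $t\mapsto\langle\psi_+,e^{itx_\theta}\psi_-\rangle$ is therefore analytic on the real line. By normal ordering, all its derivatives at $t=0$ vanish, so it vanishes identically. Thus $\psi_+$ is orthogonal to every displacement of $\psi_-$, which contradicts the irreducibility of the displacement operators. ∎

In particular, no code built from finitely many coherent, squeezed or Fock states has this orthogonality.
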